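# On the Second-Order Coding Rate of MIMO Fading Channels: Exact Dispersion and Long-Memory Backoff

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines the second-order term in the maximal coding rate of MIMO fading channels when codewords are subject only to an energy constraint. For coherent Rayleigh fading, the result covers all antenna numbers and every temporal correlation sequence that tends to zero. The dispersion is finite exactly when the Doppler spectrum has a square-integrable density, and it is then given by an explicit series. Otherwise the backoff from capacity is governed by a quantile of the total channel energy, and for Clarke's model it has order $\sqrt{n\log n}$. The same argument gives the dispersion of block-fading channels with perfect, partial or no channel knowledge at the receiver. In particular, it removes the amplitude restriction from the converse of Collins and Polyanskiy.

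## I. Introduction

The ergodic capacity $C$ of a multiple-input multiple-output (MIMO) fading channel [1] describes what can be achieved as the blocklength $n$ grows without bound. For discrete memoryless and Gaussian channels the price of a finite blocklength is also known [2]–[4]. The largest code with error probability $\epsilon$ satisfies
$$
\log M^*(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n),
$$
where $V$ is called the dispersion.

For ergodic fading channels, the corresponding theory is incomplete. Polyanskiy and Verdú [5] treated coherent single-antenna channels whose fading satisfies a quantitative strong-mixing condition. That condition excludes all bandlimited Gaussian fading, including Clarke's model. Collins and Polyanskiy [6] treated coherent MIMO channels with independent fading blocks. Their converse applies to codes whose amplitudes are $o(n^{1/4})$, and they left the unrestricted case open. For noncoherent block fading, normal approximations are available at high signal-to-noise ratio [7], [8]. The general-alphabet theorem in [9] assumes uniform moment bounds on the information density. These fail under fading, where its variance can grow like the fourth power of the input amplitude.

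Our starting point is the method used by McKay, Smith, Suraweera and Collings [10] to compute the variance of the MIMO-OFDM mutual information. They split the variance into contributions from pairs of subcarriers, and evaluated each one from the joint law of two correlated Wishart matrices. They did not study codes or error probabilities at finite blocklength.

In this paper we apply their pairwise reduction to the information density of a codeword. Its variance depends on the codeword only through the empirical laws of symbol pairs. We show that a pair of correlated channel matrices identifies these laws from the output, so that a good code contains a codeword whose pairs look independent and Gaussian. The remaining covariance is then evaluated from the two-matrix eigenvalue density. A separate argument shows that large symbols cost more rate than they carry.

This yields the second-order term for time-correlated coherent Rayleigh MIMO channels (Theorems 1 and 2). With independent blocks, the same proof settles the problem left in [6], and it extends to partial and absent channel knowledge (Theorem 3). To our knowledge, the three theorems are new apart from the cases covered in [5] and [6].

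Several tools are borrowed. Converses with several auxiliary output laws go back to [3], and heavy-tailed auxiliary laws are familiar from duality bounds on capacity [11]. The principle that good codes imitate the optimal output law is developed in [12] and used in [5], [6]. Our limit theorems follow the methods of Breuer and Major [13] and Taqqu [14].

Section II describes the channel models. Section III states the main results, and Section IV evaluates them for standard Doppler models. The main proofs are in the appendices.

Logarithms are natural, $\|\cdot\|$ is the Frobenius norm, $\|\cdot\|_2$ is the $L^2$ norm of a random variable, and $(\cdot)^\dagger$ is the conjugate transpose. The standard normal c.d.f. is $\Phi$, and $D(\cdot\|\cdot)$ is relative entropy. The letter $c$ denotes constants that do not depend on $n$, the codeword or any truncation level.

## II. MIMO Fading Systems

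### A. Channel and Signal Model

With $N_t$ transmit antennas, $N_r$ receive antennas and blocks of $T$ symbols, the channel is
$$
Y_k=H_kx_k+Z_k,\qquad k=1,\dots,n. \tag{1}
$$
Here $x_k$ is $N_t\times T$ and $H_k$ is $N_r\times N_t$. The noise entries are i.i.d. standard Gaussian. The receiver observes $Y_k$ and side information $S_k$ with values in a Euclidean space. The process $(H_k,S_k)$ is independent of the noise and unknown to the transmitter. We consider two models.

**Model I (time-correlated Rayleigh fading).** The channel is complex, $T=1$ and $S_k=H_k$. The entries of $H_k$ are independent, stationary, circularly symmetric Gaussian processes with a common correlation sequence $\rho_j$, where $\rho_0=1$ and $\rho_j\to0$. The last condition holds whenever the Doppler spectrum has a density.

**Model II (block fading).** The channel is real or complex, the pairs $(H_k,S_k)$ are i.i.d., and $\Pr[H\ne0]>0$. In addition, at least one of the following holds.

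- (a) $E\|H\|^4<\infty$, with $S$ arbitrary.
- (b) $S=H$, $E\log^2(1+\|H\|)<\infty$, and $HU$ has the law of $H$ for every unitary $U$ (orthogonal in the real case).

Case (a) includes noncoherent fading and noisy channel estimates. Case (b) includes the model of [6]. A single use of Model I is also an instance of (b).

### B. Coding Rate and Information Density

Let $M^*(n,\epsilon)$ be the largest size of a code with average error probability at most $\epsilon$ in which every codeword satisfies
$$
\sum_{k=1}^n\|x_k\|^2\le nP. \tag{2}
$$
The energy per block $P>0$ and the error probability $\epsilon\in(0,1)$ are fixed.

For an input law $\mu$ on one block, write $I(\mu)=I(X;Y|S)$. Let $C$ be the supremum of $I(\mu)$ subject to $E\|X\|^2\le P$, and let $\mathcal M$ be the set of maximizers. Appendix B shows that $\mathcal M$ is nonempty and that all its members induce the same output density $q(y|s)$. With $p(y|x,s)$ the channel density, define
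$$
\imath_k(x)=\log\frac{p(H_kx+Z_k\,|\,x,S_k)}{q(H_kx+Z_k\,|\,S_k)},\qquad D(x)=E[\imath_k(x)]. \tag{3}
$$

In Model I, put $\gamma=P/N_t$, $m=\min(N_t,N_r)$ and $\nu=|N_t-N_r|$. The instantaneous mutual information is
$$
\mathcal I_k=\log\det(I+\gamma H_kH_k^\dagger),
$$
and $C=E[\mathcal I_k]$. With $\lambda_1,\dots,\lambda_m$ the nonzero eigenvalues of $H_kH_k^\dagger$, set
$$
\eta=E\sum_{i=1}^m\frac{\gamma\lambda_i}{1+\gamma\lambda_i}.
$$

## III. Second-Order Coding Rate

### A. Exact Dispersion Under Short Memory

Let $\ell_0,\ell_1,\dots$ be the orthonormal Laguerre polynomials for the weight $w(\lambda)=\lambda^\nu e^{-\lambda}$. Define
$$
f_{ab}=\int_0^\infty\log(1+\gamma\lambda)\,\ell_a(\lambda)\ell_b(\lambda)w(\lambda)\,d\lambda,
\qquad
K(u)=\sum_{a=0}^{m-1}\sum_{b=m}^\infty f_{ab}^2\,u^{b-a}. \tag{4}
$$
The next lemma writes the pair covariance of [10] as a series with nonnegative terms. We claim no novelty for this covariance; see also [15].

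**Lemma 1.** In Model I, $\mathrm{Cov}(\mathcal I_k,\mathcal I_{k+j})=K(|\rho_j|^2)$ and $\mathrm{Cov}(\mathcal I_k,\|H_{k+j}\|^2)=\eta|\rho_j|^2$. For $0\le u\le1$,
$$
0\le K(u)-\frac{\eta^2}{N_tN_r}\,u\le K(1)\,u^2. \tag{5}
$$

*Proof:* See Appendix A. □

**Theorem 1.** In Model I, suppose that $\sum_j|\rho_j|^2<\infty$. Then
$$
\log M^*(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n),
$$
where
$$
V=2\eta-\frac{\eta^2}{N_t}+\sum_{j=-\infty}^{\infty}K(|\rho_j|^2). \tag{6}
$$

*Proof:* See Appendix E. □

For one antenna at each end, $2\eta-\eta^2=1-\big(E[(1+P|H|^2)^{-1}]\big)^2$. Thus (6) reduces to the formula of [5], now without strong mixing.

### B. Analysis Under Long Memory

Define the total channel energy and its scale by
$$
\mathcal W_n=\sum_{k=1}^n\|H_k\|^2,\qquad \sigma_n^2=\sum_{k,l=1}^n|\rho_{k-l}|^2.
$$
Then $E\mathcal W_n=nN_tN_r$ and $\mathrm{Var}\,\mathcal W_n=N_tN_r\sigma_n^2$. Let $w_n(\epsilon)$ be the $\epsilon$-quantile of $\mathcal W_n$.

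**Theorem 2.** In Model I, suppose that $\sum_j|\rho_j|^2=\infty$. Then
$$
\log M^*(n,\epsilon)=nC+\frac{\eta}{N_tN_r}\big(w_n(\epsilon)-nN_tN_r\big)+o(\sigma_n). \tag{7}
$$

*Proof:* See Appendix E. □

**Corollary 1.** In Model I, for all sufficiently small $\epsilon$, we have $nC-\log M^*(n,\epsilon)=O(\sqrt n)$ if and only if the Doppler spectrum has a square-integrable density.

*Proof:* By Parseval's theorem the condition is $\sum_j|\rho_j|^2<\infty$, so Theorem 1 gives sufficiency. If the condition fails, then $\sigma_n/\sqrt n\to\infty$. The standardized $\mathcal W_n$ is a weighted sum of independent centered exponential variables, so its fourth moment is at most 9. By Hölder's inequality, the mean of its negative part is bounded away from zero. The Paley–Zygmund inequality then gives $nN_tN_r-w_n(\epsilon)\ge c\sigma_n$ with $c>0$ for small $\epsilon$. Now apply (7). □

### C. Analysis Under Block Fading

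For $\mu\in\mathcal M$, let $V(\mu)=\int\mathrm{Var}[\imath_1(x)]\,\mu(dx)$. Put $V_\epsilon=\inf_{\mu\in\mathcal M}V(\mu)$ for $\epsilon\le1/2$, and $V_\epsilon=\sup_{\mu\in\mathcal M}V(\mu)$ for $\epsilon>1/2$.

**Theorem 3.** In Model II, $V_\epsilon$ is finite and
$$
\log M^*(n,\epsilon)=nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt n).
$$

*Proof:* See Appendix E. □

In case (b), this shows that the rate achieved in [6] is optimal to second order among all codes satisfying (2). For noncoherent fading, it expresses the dispersion at every signal-to-noise ratio in terms of the capacity-achieving inputs. It does not give those inputs in closed form.

With one receive antenna and $T>1$, the set $\mathcal M$ can contain many laws, and orthogonal designs reduce $V(\mu)$ [6]. Theorem 1 involves no such optimization. The proof shows why: once two channel matrices are not perfectly correlated, the output determines the joint law of the two inputs.

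## IV. Backoff for Standard Doppler Models

### A. Gauss–Markov and Flat Spectra

**Corollary 2.** If $\rho_j=\alpha^{|j|}$ with $0<\alpha<1$, then
$$
V=2\eta-\frac{\eta^2}{N_t}+\sum_{a=0}^{m-1}\sum_{b=m}^\infty f_{ab}^2\,\frac{1+\alpha^{2(b-a)}}{1-\alpha^{2(b-a)}}.
$$

*Proof:* Substitute (4) into (6) and sum over $j$. □

A flat spectrum on $[-f_D,f_D]$, with $0<f_D<1/2$, has $\sum_j|\rho_j|^2=1/(2f_D)$. Theorem 1 therefore applies, although this process is perfectly predictable from its past.

### B. Clarke and Power-Law Spectra

**Corollary 3.** For Clarke's model $\rho_j=J_0(2\pi f_Dj)$ with $0<f_D<1/2$,
$$
\log M^*(n,\epsilon)=nC+\frac{\eta}{\pi}\sqrt{\frac{n\log n}{N_tN_rf_D}}\;\Phi^{-1}(\epsilon)+o\big(\sqrt{n\log n}\big).
$$

*Proof:* The Bessel asymptotic $J_0(z)^2=(1+\sin2z)/(\pi z)+O(z^{-2})$ gives $\sigma_n^2=n\log n/(\pi^2f_D)+O(n)$. The largest eigenvalue of the matrix $(\rho_{k-l})_{k,l\le n}$ is at most $\sum_{|j|<n}|\rho_j|=O(\sqrt n)=o(\sigma_n)$. Hence $\mathcal W_n$ is asymptotically normal by (22) below, and (7) gives the result. □

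The second-order term can also be non-Gaussian.

**Corollary 4.** Suppose that $\rho_j$ is real and $\rho_j\sim j^{-\alpha}$ with $0<\alpha<1/2$. Let $F$ be the c.d.f. of a sum of $2N_tN_r$ independent Rosenblatt variables with self-similarity index $1-\alpha$, scaled to unit variance. Then
$$
\log M^*(n,\epsilon)=nC+\frac{\eta\,F^{-1}(\epsilon)\,n^{1-\alpha}}{\sqrt{N_tN_r(1-\alpha)(1-2\alpha)}}+o(n^{1-\alpha}).
$$

*Proof:* Here $\sigma_n^2\sim n^{2-2\alpha}/((1-\alpha)(1-2\alpha))$. The standardized sum of squares of a real Gaussian process with these correlations converges to the Rosenblatt law [14]. Apply this to the $2N_tN_r$ independent real components of $H_k$, and use (7). □

## V. Conclusions

We have determined the second-order coding rate of coherent Rayleigh MIMO channels for every correlation sequence that tends to zero, and of block-fading channels with arbitrary receiver side information under a moment condition. No amplitude restriction is needed in either case. Third-order terms, noncoherent fading with memory, and the explicit minimization of $V(\mu)$ for general rank-one channels [6] are not settled here.

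## Appendix A: Proof of Lemma 1

Let $u=|\rho_j|^2\in(0,1)$. The unordered nonzero eigenvalues $\lambda_i$ of $H_kH_k^\dagger$ and $\omega_i$ of $H_{k+j}H_{k+j}^\dagger$ have joint density proportional to
$$
\prod_{i<l}(\lambda_l-\lambda_i)(\omega_l-\omega_i)\,\det[\kappa(\lambda_i,\omega_l)],
\qquad
\kappa(\lambda,\omega)=(\lambda\omega)^{\nu/2}e^{-\frac{\lambda+\omega}{1-u}}I_\nu\Big(\frac{2\sqrt{u\lambda\omega}}{1-u}\Big),
$$
where $I_\nu$ is the modified Bessel function; see [16] and [10, Appendix B]. By the Hille–Hardy formula, $\kappa$ is proportional to $w(\lambda)w(\omega)\sum_bu^b\ell_b(\lambda)\ell_b(\omega)$.

Take $f(\lambda)=\log(1+\gamma\lambda)$ and a function $h$ of polynomial growth, with coefficients $h_{ab}$ defined as in (4). Write each Vandermonde product as a determinant in $\ell_0,\dots,\ell_{m-1}$ and integrate term by term. Normalizing at $z=z'=0$ gives
$$
E\prod_i(1+zf(\lambda_i))(1+z'h(\omega_i))
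=\det\Big[\sum_{b\ge0}u^{b-a}(\delta_{ab}+zf_{ab})(\delta_{a'b}+z'h_{a'b})\Big]_{0\le a,a'<m}.
$$
Take logarithms and compare coefficients of $zz'$. The terms with $b<m$ cancel, leaving
$$
\mathrm{Cov}\Big(\sum_if(\lambda_i),\sum_ih(\omega_i)\Big)=\sum_{a<m\le b}u^{b-a}f_{ab}h_{ab}. \tag{8}
$$
The choice $h=f$ gives $K(u)$. The cases $u=0$ and $u=1$ follow by continuity and monotone convergence.

Differentiating $E[\mathcal I_k]$ with respect to the variance of the channel entries gives $\mathrm{Cov}(\mathcal I_k,\|H_k\|^2)=\eta$. Since $E[\|H_{k+j}\|^2\,|\,H_k]=u\|H_k\|^2+\text{const}$, the second covariance in the lemma equals $\eta u$.

For $h(\lambda)=\lambda$, only the term $(a,b)=(m-1,m)$ survives in (8), and $h_{m-1,m}^2=m(m+\nu)=N_tN_r$. Therefore $f_{m-1,m}^2=\eta^2/(N_tN_r)$. This is the linear coefficient of $K$. All its coefficients are nonnegative, so (5) follows. □

## Appendix B: Properties of the Information Density

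Let $W_x$ and $Q_\mu$ be the laws of $(Y,S)$ for the input $x$ and the input law $\mu$. All output densities given $S$ are at most 1, because the noise density is. Fix the probability density $g(y)\propto(1+\|y\|^2)^{-2N_rT}$. Then
$$
-\log g(H_kx+Z_k)\le c+c\log(1+\|x\|^2)+\zeta_k, \tag{9}
$$
where $\zeta_k$ is $2N_rT\log(1+2\|H_k\|^2+2\|Z_k\|^2)$ minus its mean. Note that $\zeta_k\in L^2$. Since $I(\mu)\le-E\log g(Y)$, the capacity at energy $P'$ is $O(\log P')$ as $P'\to\infty$.

**Lemma 2.** The following hold in both models.

1. $\mathcal M$ is nonempty, and all its members have the same output law $Q$.
2. There is $a_0>0$ such that, for all $x$,
$$
D(x)\le C+a_0(\|x\|^2-P). \tag{10}
$$
Under each $\mu\in\mathcal M$, equality holds almost surely and $E\|X\|^2=P$.
3. The map $x\mapsto\imath_k(x)$ is continuous into $L^2$, and $\|\imath_k(x)\|_2\le c(1+\|x\|^2)$.
4. $\sup_{\mu\in\mathcal M}E\|X\|^4<\infty$.

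*Proof:* We first find a maximizer whose output law $Q$ satisfies (10) and item 3.

*Case (b), including Model I.* Let $X$ have i.i.d. Gaussian entries of variance $\gamma=P/(N_tT)$. Put $\Sigma_k=I+\gamma H_kH_k^\dagger$ and $A_k=H_k^\dagger\Sigma_k^{-1}H_k$, so that $0\preceq A_k\preceq\gamma^{-1}I$. With $\beta=1$ in the complex case and $\beta=1/2$ in the real case,
$$
\imath_k(x)=\beta\Big(T\log\det\Sigma_k+\|\Sigma_k^{-1/2}(H_kx+Z_k)\|^2-\|Z_k\|^2\Big). \tag{11}
$$
Invariance gives $\beta E[A_k]=a_0I$ with $a_0>0$. Taking expectations gives (10) with equality and with $\beta TE\log\det\Sigma_k$ in place of $C$. Since $I(\mu)\le\int D\,d\mu$, with equality for the Gaussian input, that input is optimal. Item 3 follows from (11) by dominated convergence.

*Case (a).* If $r(y|s)$ is the output density of an input with mean energy $P'$, Jensen's inequality gives
$$
0\le-\log r(y|s)\le c+2\|y\|^2+2P'E[\|H\|^2\,|\,S=s]. \tag{12}
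$$
This includes $r=p(\cdot|x,\cdot)$ with $P'=\|x\|^2$. These densities are positive and continuous in $y$, and $p$ is jointly continuous in $(x,y)$. Write
$$
I(\mu)=-E\log g(Y)-D(Q_\mu\|g\otimes P_S)-\int E[-\log p(Hx+Z|x,S)]\,\mu(dx).
$$
The set of laws with $E\|X\|^2\le P$ is weakly compact. On this set the first term is continuous, by (9). The relative entropy is lower semicontinuous. So is the last integral, whose integrand is nonnegative and continuous by (12). Hence a maximizer $\mu^*$ exists. Put $Q=Q_{\mu^*}$. Item 3 follows from (12) and $E\|H\|^4<\infty$ by dominated convergence.

The capacity is a finite, concave, nondecreasing function of the energy. Let $a_0\ge0$ be a supergradient at $P$. For $\mu_t=(1-t)\mu^*+t\delta_x$,
$$
(1-t)C+tD(W_x\|Q_{\mu_t})\le I(\mu_t)\le C+ta_0(\|x\|^2-P).
$$
Subtract $(1-t)C$, divide by $t$ and let $t\downarrow0$. Lower semicontinuity gives (10).

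If $a_0=0$, then $D(W_x\|Q)$ is bounded in $x$, so the family $\{W_x\}$ is tight. This is impossible because $\Pr[H\ne0]>0$. Hence $a_0>0$.

*Both cases.* The identity
$$
I(\mu)+D(Q_\mu\|Q)=\int D\,d\mu \tag{13}
$$
together with (10) proves the rest of items 1 and 2.

For item 4, let $\mu\in\mathcal M$, and let $\mu_G$ be its conditional law on a shell $G=\{t\le\|x\|^2<t+1\}$ of positive mass. Since $Q\ge\mu(G)Q_{\mu_G}$,
$$
C+a_0(t-P)\le\int D\,d\mu_G\le I(\mu_G)-\log\mu(G)\le c\log(2+t)-\log\mu(G).
$$
Thus $\|X\|^2$ has an exponential tail, uniformly over $\mathcal M$. □

We also need a bound on pair covariances. In Model II, set $\rho_0=1$ and $\rho_j=0$ for $j\ne0$. In both models, put
$$
R_n=\sum_{|j|<n}|\rho_j|^2,\qquad b_n=\sqrt{nR_n},
$$
so that $\sqrt n\le b_n=o(n)$.

In Model I, let $\xi_k$ be the real standard Gaussian vector formed from $(H_k,Z_k)$. The cross-covariance of $\xi_k$ and $\xi_l$ has operator norm $|\rho_{k-l}|$. Hermite components of degree $d$ therefore have correlation at most $|\rho_{k-l}|^d$ in absolute value, and components of different degrees are uncorrelated. A centered even function has no component of degree below 2. For such functions $F_k$ of $\xi_k$,
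$$
|E[F_kF_l]|\le|\rho_{k-l}|^2\|F_k\|_2\|F_l\|_2,
\qquad
\mathrm{Var}\sum_{k=1}^nF_k\le R_n\sum_{k=1}^n\|F_k\|_2^2. \tag{14}
$$
The variables $\imath_k(x)$, $\zeta_k$ and $A_k$ are even in $\xi_k$. In Model II, (14) holds by independence for all centered functions of $(H_k,S_k,Z_k)$.

## Appendix C: Limit Laws for Regular Input Sequences

Consider deterministic words $(x_1,\dots,x_n)$, one for each $n$ in an infinite set. We call this sequence *regular* if
$$
\lim_{L\to\infty}\limsup_n\frac1n\sum_k\|x_k\|^4\,1\{\|x_k\|^2>L\}=0 \tag{15}
$$
and the following holds.

- In Model II, the empirical law of the $x_k$ converges weakly to some $\mu\in\mathcal M$.
- In Model I, for independent $X,X'\sim\mathcal{CN}(0,\gamma I)$ and every bounded continuous $\psi$,
$$
\max_{1\le j<n}\Big|\frac1n\sum_{k=1}^{n-j}\big(\psi(x_k,x_{k+j})-E\psi(X,X')\big)\Big|\to0. \tag{16}
$$

By (15), both convergences extend to continuous test functions bounded by $c(1+\|x\|^4+\|x'\|^4)$. Define
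$$
\mathcal J_n=\sum_{k=1}^n\big(\imath_k(x_k)-D(x_k)\big).
$$

**Lemma 3.** Let the input sequence be regular.

1. Under the hypotheses of Theorem 1, $\mathcal J_n/\sqrt n\Rightarrow\mathcal N(0,V)$.
2. Under those of Theorem 2, $\big\|\mathcal J_n-\frac{\eta}{N_tN_r}(\mathcal W_n-E\mathcal W_n)\big\|_2=o(b_n)$.
3. In Model II, $\mathcal J_n/\sqrt n\Rightarrow\mathcal N(0,V(\mu))$.

*Proof of item 3:* By Lemma 2 and regularity, $\mathrm{Var}(\mathcal J_n)/n\to V(\mu)$. By (14) and (15), deleting the terms with $\|x_k\|^2>L$ changes $\mathcal J_n/\sqrt n$ by an amount whose $L^2$ norm vanishes as $n\to\infty$ and then $L\to\infty$. The remaining summands are independent copies of members of a compact subset of $L^2$. Their squares are uniformly integrable, so Lindeberg's theorem applies.

*Proof of item 1:* By (11),
$$
\imath_k(x)-D(x)=(\mathcal I_k-C)+\mathrm{tr}\big[(xx^\dagger-\gamma I)(A_k-a_0I)\big]+U_k(x), \tag{17}
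$$
where the $U_k(x_k)$ are centered and independent given the fading.

Let $c_j(x,x')=\mathrm{Cov}(\imath_k(x),\imath_{k+j}(x'))$. It is continuous and bounded by $c|\rho_j|^2(1+\|x\|^2)(1+\|x'\|^2)$. Regularity and dominated convergence in $j$ give
$$
\frac{\mathrm{Var}(\mathcal J_n)}n\to Ec_0(X,X)+\sum_{j\ne0}Ec_j(X,X').
$$
For $j\ne0$, the middle term of (17) averages to zero over each input. Lemma 1 then gives $Ec_j(X,X')=K(|\rho_j|^2)$.

For $j=0$, we have $Ec_0(X,X)=\mathrm{Var}\,\imath_k(X)-\mathrm{Var}\,D(X)$. Given $H_k$, the variable $\imath_k(X)-\mathcal I_k$ is a sum of $m$ independent terms. The $i$th is a difference of two unit exponential variables with correlation $1/(1+\gamma\lambda_i)$. Hence $\mathrm{Var}\,\imath_k(X)=K(1)+2\eta$. Since $\eta=a_0\gamma N_t$, we also have $\mathrm{Var}\,D(X)=a_0^2N_t\gamma^2=\eta^2/N_t$. The limiting variance is therefore (6).

For normality, delete the large inputs as in item 3. By compactness and (14), we may also truncate the Hermite expansions at a fixed degree, with arbitrarily small $L^2$ error. What remains is a finite sum of multiple Wiener integrals of orders $d\ge2$.

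We use the following theorem [17, Theorems 5.2.7 and 6.2.3]: multiple integrals of distinct orders, whose variances converge and whose nontrivial contractions tend to zero, converge jointly to independent normal variables.

Let $B$ be the $n\times n$ matrix $(|\rho_{k-l}|)$. For $1\le e<d$, the squared norm of the $e$th contraction of the kernel of order $d$ is at most
$$
\frac c{n^2}\sum_{k,l,k',l'}B_{kl}^eB_{k'l'}^eB_{kk'}^{d-e}B_{ll'}^{d-e}
\le\frac c{n^2}\mathrm{tr}(B^4)
\le\frac{cR_n}n\Big(\sum_{|j|<n}|\rho_j|\Big)^2.
$$
This tends to zero, because square summability implies $\sum_{|j|<n}|\rho_j|=o(\sqrt n)$. Apply the theorem along subsequences on which the variances converge, and then remove the truncations.

*Proof of item 2:* Now $R_n\to\infty$. The sum of the $U_k(x_k)$ has variance $O(n)=o(b_n^2)$.

Expand the middle term of (17) in an orthonormal basis of Hermitian matrices, as $\sum_\alpha v^\alpha(x)\tilde A_k^\alpha$. Then $Ev^\alpha(X)=0$. By (16),
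$$
\sum_kv^\alpha(x_k)v^{\alpha'}(x_{k+j})=o(n)
$$
uniformly in $j\ne0$. By (14), $|E[\tilde A_k^\alpha\tilde A_{k+j}^{\alpha'}]|\le c|\rho_j|^2$. The sum of the middle terms therefore has variance $O(n)+o(nR_n)=o(b_n^2)$.

Finally, by Lemma 1, the sequence $\mathcal I_k-\frac{\eta}{N_tN_r}\|H_k\|^2$ has covariance $K(|\rho_j|^2)-\frac{\eta^2}{N_tN_r}|\rho_j|^2$ at lag $j$. By (5), its sum has variance at most $cn\sum_{|j|<n}|\rho_j|^4$. This is $o(b_n^2)$, since $\rho_j\to0$ and $R_n\to\infty$. □

## Appendix D: Extraction of a Regular Word from a Good Code

**Lemma 4.** In either model, consider codes along an infinite set of blocklengths, satisfying (2), with error probability at most $\epsilon$ and sizes $M_n$ such that $\log M_n\ge nC-cb_n$. Along a subsequence there is a regular input sequence for which
$$
\Pr\big[\mathcal J_n\ge\log M_n-nC-o(b_n)\big]\ge1-\epsilon-o(1). \tag{18}
$$

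*Proof:* Put $\tau_n=\lceil(n/b_n)^{1/4}\rceil$. Then $\tau_n\to\infty$ and $n\sim b_n\tau_n^4$. Let $\tau_0\ge2$ be a large fixed integer, chosen in Step 3.

**Step 1: Auxiliary densities.** For each integer $\tau\in[\tau_0,\tau_n]$, define
$$
q_\tau(y^n|s^n)=\prod_{k=1}^n\Big((1-\tau^{-8})\,q(y_k|s_k)+\tau^{-8}g(y_k)\Big).
$$

Choose continuous functions $\phi_1,\phi_2,\dots$ of $(y,s,y',s')$, bounded by 1, whose integrals determine finite measures. Sines and cosines with rational frequencies will do. Let $\bar\phi_l(s,s')$ be the mean of $\phi_l$ under $q(\cdot|s)\otimes q(\cdot|s')$, and set
$$
\Theta_{l,j}=\sum_{k=1}^{n-j}\big(\phi_l(Y_k,S_k,Y_{k+j},S_{k+j})-\bar\phi_l(S_k,S_{k+j})\big).
$$
Let $\mathcal B$ be the event that $|\Theta_{l,j}|>2n/\tau_n$ for some $l\le n$ and $1\le j<n$.

Under $q_{\tau_n}(\cdot|s^n)$ the outputs are independent, and the mean of $\Theta_{l,j}$ is at most $4n\tau_n^{-8}\le n/\tau_n$ in absolute value. Changing one output changes $\Theta_{l,j}$ by at most 4. By McDiarmid's bounded-differences inequality, $\mathcal B$ has probability at most
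$$
\pi_n=2n^2\exp\big(-n/(8\tau_n^2)\big)
$$
for every $s^n$. Hence $q_{\tau_n}1_{\mathcal B}/\pi_n$ is a conditional subprobability density. We add it to our list, which for large $n$ has at most $n$ members.

**Step 2: Choice of a codeword.** Let $p^n=\prod_kp(Y_k|x_k,S_k)$, and let $\tilde q$ be a member of the list. Because decoding regions are disjoint, the event that decoding is correct and $p^n\le M_nn^{-2}\tilde q$ has probability at most $n^{-2}$, averaged over the codewords. Therefore some codeword $x^n$ satisfies
$$
\Pr[\mathcal E]\ge1-\epsilon-1/n,\qquad
\mathcal E=\{p^n>M_nn^{-2}\tilde q\ \text{ for every }\tilde q\text{ in the list}\}.
$$
All probabilities below refer to this codeword.

**Step 3: The cost of large symbols.** Define
$$
\mathcal K_\tau=\{k:\|x_k\|^2>\tau\},\qquad
e_\tau=\sum_{k\in\mathcal K_\tau}\|x_k\|^2,\qquad
\Delta_\tau=nC-\sum_{k\notin\mathcal K_\tau}D(x_k).
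$$
By (2) and (10), for $\tau\ge2P$,
$$
\Delta_\tau\ge a_0(e_\tau-P|\mathcal K_\tau|)\ge a_0e_\tau/2.
$$

For $k\notin\mathcal K_\tau$, the $k$th term of $\log(p^n/q_\tau)$ is at most $\imath_k(x_k)+2\tau^{-8}$. For $k\in\mathcal K_\tau$, the bounds $p\le1$ and (9) show that it is at most
$$
8\log\tau-\log g(Y_k)\le c\log\|x_k\|^2+\zeta_k.
$$
Choose $\tau_0\ge2P$ so large that $c\log v\le a_0v/4$ for $v\ge\tau_0$. The logarithmic terms then sum to at most $\Delta_\tau/2$, and
$$
\log\frac{p^n}{q_\tau}\le nC-\frac{\Delta_\tau}2+G_\tau+2n\tau^{-8}, \tag{19}
$$
where
$$
G_\tau=\sum_{k\notin\mathcal K_\tau}\big(\imath_k(x_k)-D(x_k)\big)+\sum_{k\in\mathcal K_\tau}\zeta_k.
$$
The variable $G_\tau$ is centered. Since $\sum_{k\notin\mathcal K_\tau}\|x_k\|^4\le\tau nP$, Lemma 2 and (14) give $\mathrm{Var}\,G_\tau\le c\tau b_n^2$.

On $\mathcal E$, the left side of (19) is at least $nC-cb_n$. For large $n$ we have $\Pr[\mathcal E]\ge(1-\epsilon)/2$, so Chebyshev's inequality yields
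$$
a_0e_\tau/2\le\Delta_\tau\le c\big(\sqrt\tau\,b_n+n\tau^{-8}\big),\qquad \tau_0\le\tau\le\tau_n. \tag{20}
$$

**Step 4: The truncated word.** Let $\tilde x_k=x_k1\{\|x_k\|^2\le\tau_n\}$. This word differs from $x^n$ in at most $nP/\tau_n=o(n)$ places. For a fixed integer $L\ge\tau_0$ and large $n$, (20) gives
$$
\sum_k\|\tilde x_k\|^41\{\|\tilde x_k\|^2>L\}
\le Le_L+\sum_{\tau=L}^{\tau_n}e_\tau
\le cnL^{-7}+c\tau_n^{3/2}b_n.
$$
The last term is $o(n)$, so $\tilde x^n$ satisfies (15). Also $\Delta_{\tau_n}=o(n)$, so
$$
\frac1n\sum_kD(\tilde x_k)\to C. \tag{21}
$$

Form $\mathcal J_n$ from $\tilde x^n$. By (14), the centered variable $G_{\tau_n}-\mathcal J_n$ has variance at most $cR_n|\mathcal K_{\tau_n}|=o(b_n^2)$. Apply (19) on $\mathcal E$ with $\tau=\tau_n$. Since $\Delta_{\tau_n}\ge0$ and $n\tau_n^{-8}+\log n=o(b_n)$, this proves (18).

**Step 5: Output statistics.** On $\mathcal E\cap\mathcal B$, the last auxiliary density and (19) give
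$$
G_{\tau_n}\ge\frac n{8\tau_n^2}-cb_n.
$$
The right side has order $\tau_n^2b_n$, whereas the standard deviation of $G_{\tau_n}$ is $O(\sqrt{\tau_n}\,b_n)$. Thus $\Pr[\mathcal E\cap\mathcal B]\to0$, and $\Pr[\mathcal B^c]\ge(1-\epsilon)/2$ for large $n$.

Next, $\mathrm{Var}\,\Theta_{l,j}=o(n^2)$ uniformly in $l$ and $j$. In Model II this holds because summands without a common index are independent.

In Model I, we have $\rho^*=\sup_{j\ne0}|\rho_j|<1$. Indeed $\rho_j\to0$, and $|\rho_j|=1$ would force modulus one at all multiples of $j$. The covariance matrix of $(\xi_k,\xi_{k+j})$ is therefore at least $(1-\rho^*)I$. The largest canonical correlation of this vector with $(\xi_{k+i},\xi_{k+i+j})$ is at most
$$
\frac{2|\rho_i|+|\rho_{i+j}|+|\rho_{i-j}|}{1-\rho^*}.
$$
For jointly Gaussian vectors, the largest canonical correlation bounds the correlation of arbitrary square-integrable functions [18]. Hence $\mathrm{Var}\,\Theta_{l,j}\le cn\sum_{|i|<2n}|\rho_i|=o(n^2)$.

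Chebyshev's inequality and the lower bound on $\Pr[\mathcal B^c]$ now give $\max_j|E\Theta_{l,j}|=o(n)$ for each $l$. Replacing $x^n$ by $\tilde x^n$ changes these means by $o(n)$.

**Step 6: Input statistics.** For any lags $1\le j_n<n$, the measures $n^{-1}\sum_{k\le n-j_n}\delta_{(\tilde x_k,\tilde x_{k+j_n})}$ are tight by (2). Pass to a subsequence on which they converge weakly to a finite measure $\hat\mu$ and $\rho_{j_n}\to\rho$.

The mean of a summand of $\Theta_{l,j}$ is a bounded continuous function of the two inputs and, in Model I, of $\rho_j$. By Step 5, if $\hat\mu\ne0$, an input pair $(X,X')$ drawn from the normalized $\hat\mu$ produces the conditional output law $q(\cdot|S)\otimes q(\cdot|S')$.

In Model II, take $j_n=1$ and let $\mu$ be the first marginal of $\hat\mu$. Then $Q_\mu=Q$, and $E\|X\|^2\le P$ by Fatou's lemma. By (15) and (21), $\int D\,d\mu=C$. Identity (13) shows that $\mu\in\mathcal M$, so $\tilde x^n$ is regular along this subsequence.

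In Model I, the two channel matrices $H,H'$ have correlation $\rho$ with $|\rho|\le\rho^*<1$, so their joint density is positive. The characteristic function of the noise has no zeros. For almost every $(H,H')$, the pair $(HX,H'X')$ therefore has the same law as it would for independent $\mathcal{CN}(0,\gamma I)$ inputs.

Taking the first rows of $H$ and $H'$, we see that the characteristic function of $(X,X')$ agrees with the Gaussian one almost everywhere, and hence everywhere. So $\hat\mu$ is its total mass times the product Gaussian law. This is also true if $\hat\mu=0$. Since the lags and the subsequence were arbitrary, (16) follows. □

## Appendix E: Proofs of Theorems 1–3

It suffices to show that every subsequence of blocklengths has a further subsequence on which the claimed expansion holds. Let $r_n=\sqrt n$ for Theorems 1 and 3, and $r_n=\sigma_n$ for Theorem 2.

The triangle inequality for the two halves of $\mathcal W_{2n}$ gives $\sigma_{2n}\le2\sigma_n$. Thus $n\le\sigma_n^2\le b_n^2\le\sigma_{2n}^2\le4\sigma_n^2$, and $r_n\asymp b_n$ in all three cases. Finiteness of $V_\epsilon$ follows from items 3 and 4 of Lemma 2.

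**Limit laws.** For Theorem 2, diagonalize the matrix $(\rho_{k-l})_{k,l\le n}$ to write $\mathcal W_n=\sum_i\theta_i\Gamma_i$ in law. Here $\theta_1\ge\theta_2\ge\dots\ge0$ are its eigenvalues, $\sum_i\theta_i^2=\sigma_n^2$, and the $\Gamma_i$ are i.i.d. gamma variables with shape $N_tN_r$ and unit scale.

Pass to a subsequence on which $\theta_i/\sigma_n\to\alpha_i$ for each $i$. Since $\theta_i/\sigma_n\le i^{-1/2}$, the normal approximation applies to the terms with large $i$, and
$$
\frac{\mathcal W_n-E\mathcal W_n}{\sigma_n}\Rightarrow\sum_i\alpha_i(\Gamma_i-N_tN_r)+\mathcal N\Big(0,\;N_tN_r\big(1-\textstyle\sum_i\alpha_i^2\big)\Big), \tag{22}
$$
with independent summands. The limit has a continuous c.d.f. and its support is an interval, so the $\epsilon$-quantiles converge.

In each of the three settings, Lemma 3 now gives $\mathcal J_n/r_n\Rightarrow\Xi$ for regular inputs. The limit $\Xi$ has a unique $\epsilon$-quantile $z_\epsilon$, in the sense that
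$$
\Pr[\Xi\le z]<\epsilon\ \text{ for }z<z_\epsilon,\qquad \Pr[\Xi\ge z]<1-\epsilon\ \text{ for }z>z_\epsilon.
$$
For Theorem 1, $z_\epsilon=\sqrt V\,\Phi^{-1}(\epsilon)$. For Theorem 2, it is the limit of the second term of (7) divided by $\sigma_n$. For Theorem 3, it is $\sqrt{V(\mu)}\,\Phi^{-1}(\epsilon)$, also when $V(\mu)=0$.

**Achievability.** Let $X_1,X_2,\dots$ be i.i.d. with law $\mu\in\mathcal M$, taken Gaussian in Model I. Almost surely their initial segments form a regular sequence. Indeed, (15) and weak convergence follow from the strong law of large numbers. Property (16) follows from McDiarmid's inequality and the Borel–Cantelli lemma for a countable determining family of test functions, and then for all test functions by tightness.

Fix $z<z_\epsilon$ and $\delta>0$ with $z+a_0\delta<z_\epsilon$. Let
$$
\mathcal G=\Big\{nP-\delta\sqrt n\le\sum_{k=1}^n\|X_k\|^2\le nP\Big\}.
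$$
By Lemma 2 and the central limit theorem, $\Pr[\mathcal G]$ tends to a positive limit.

Draw $M=\lceil e^{nC+zr_n}\rceil$ codewords independently from the law of $X^n$ given $\mathcal G$. Decode to the unique codeword whose information density exceeds $\log(nM)$. Given $S^n$, the output density is at most $\prod_kq(y_k|S_k)/\Pr[\mathcal G]$. Some wrong codeword therefore passes the test with probability at most $1/(n\Pr[\mathcal G])$.

On $\mathcal G$, equality in (10) gives $\sum_kD(X_k)\ge nC-a_0\delta r_n$. The transmitted word thus fails the test with probability at most
$$
E\Big[\Pr\big[\mathcal J_n\le(z+a_0\delta+o(1))r_n\,\big|\,X^n\big]\,\Big|\,\mathcal G\Big].
$$
By Lemma 3 and bounded convergence, the upper limit of this expression is at most $\Pr[\Xi\le z+a_0\delta]<\epsilon$. Hence
$$
\liminf_n\frac{\log M^*(n,\epsilon)-nC}{r_n}\ge z_\epsilon.
$$
In Model II, taking the supremum over $\mu$ gives $\sqrt{V_\epsilon}\,\Phi^{-1}(\epsilon)$.

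**Converse.** Suppose that, along a subsequence, there are codes with error probability at most $\epsilon$ and $\log M_n\ge nC+z'r_n$, where $z'$ exceeds the value just achieved. Lemma 4 supplies a regular sequence satisfying (18), and its limit $\Xi$ has $z_\epsilon<z'$. For $z\in(z_\epsilon,z')$,
$$
1-\epsilon\le\limsup_n\Pr[\mathcal J_n\ge zr_n]\le\Pr[\Xi\ge z]<1-\epsilon,
$$
a contradiction. This proves Theorems 1–3. □
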